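\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section} \swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\bbw}{\mathbb{W}}
\newcommand{\calb}{\mathscr{B}}
\newcommand{\cale}{\mathscr{E}}
\newcommand{\calf}{\mathscr{F}}
\newcommand{\calm}{\mathscr{M}}
\newcommand{\calo}{\mathscr{O}}
\newcommand{\calp}{\mathscr{P}}
\newcommand{\calt}{\mathscr{T}}
\newcommand{\caly}{\mathscr{Y}}
\newcommand{\calz}{\mathscr{Z}}
\newcommand{\Id}{{\rm Id}}
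\newcommand{\tr}{{\rm tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Finite dimensional filters require linear sensors]{Finite dimensional filters for elliptic diffusions require linear sensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a uniformly elliptic diffusion $X$ which is observed in white noise through a sensor $h$. We prove that if the conditional mean of $h(X_t)$ is computed by a finite dimensional filter, for a single initial distribution, then $h(X)$ has a constant diffusion matrix. For signals with additive noise this means that $h$ is affine. Furthermore, for scalar signals, and more generally for sensors having full rank at some point, we show that such a filter exists if and only if the model is of Bene\v{s} type. No assumption on the estimation algebra is made.
\end{abstract}
\keywords{Nonlinear filtering, finite dimensional filter, Bene\v{s} filter, Zakai equation, invariant manifold}

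\maketitle

\section{Introduction}

The question of which optimal filters can be computed by finitely many equations goes back to the beginnings of nonlinear filtering. The Kalman--Bucy filter has this property, and so have the filters of Bene\v{s} \cite{Benes} and their extension by Yau \cite{Yau}. In these models the drift of the signal may be nonlinear, but the sensor is always affine. In this paper we show that, for nondegenerate diffusion signals, this is unavoidable.

To describe the results, consider the model
\begin{align}\label{model}
\left\{
\begin{array}{rcll}
dX_t & = & b(X_t) dt + \sigma(X_t) dV_t, & X_0 \sim \mu,
\\ dY_t & = & h(X_t) dt + dW_t, & Y_0 = 0,
\end{array}
\right.
\end{align}
with an $\R^n$-valued signal $X$ and an $\R^p$-valued observation $Y$. The coefficients are smooth, the matrix $a = \sigma\sigma^{\top}$ is uniformly elliptic, and the growth conditions of Assumption \ref{ass} are in force. Denoting by $(\caly_t)$ the filtration of $Y$, we study the estimate
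\begin{align*}
\hat h_t := \E[h(X_t) \,|\, \caly_t].
\end{align*}
It determines the innovation process and the likelihood of the observations, and every filter for the conditional distribution computes it. We say that $\hat h$ has a finite dimensional filter if $\hat h_t = \gamma(t,\xi_t)$, where $\xi$ solves an SDE with smooth coefficients, driven by $Y$, on a finite dimensional manifold; see Definition \ref{def-filter}.

Earlier work on this problem follows two lines, both based on the estimation algebra of Brockett, Clark and Mitter \cite{Brockett-Clark, Mitter}, which is the Lie algebra generated by the coefficients of the Zakai equation.
\begin{itemize}
\item The first line assumes that this algebra is finite dimensional. For $\sigma = \Id$, Ocone \cite{Ocone} proved that $h$ is then a polynomial of degree at most two, and Yau and Hu \cite{Yau-Hu} completed the classification of the algebras of maximal rank. The statement that $h$ is affine for every rank is known as the weak Mitter conjecture. See \cite{KDY} for the present state of the classification, and \cite{KSY} for signals on manifolds. These results do not decide whether a filter exists, because $\hat h$ may have one although the algebra is infinite dimensional (see Example \ref{ex-sharp}).

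\item The second line concerns the filters themselves. Lie algebraic criteria, to be checked model by model, have been obtained for filters computing the conditional distribution or infinite families of statistics \cite{CM, Ocone-Pardoux, Levine}. For a single statistic, the closest result is the theorem of Hazewinkel, Marcus and Sussmann \cite{HMS}: for a scalar Brownian signal and $h(x) = x^3$, no nonconstant statistic has a finite dimensional filter. It depends on the fact that the estimation algebra of this model is the whole Weyl algebra \cite{HM}. Emerson \cite{Emerson} has recently treated one-mode quantum filters with polynomial Hamiltonians.
\end{itemize}

Our main result applies to all models (\ref{model}) at once. If $\hat h$ has a finite dimensional filter, for one initial distribution and on one time interval, then
\begin{align}\label{constant}
Dh(x) \, a(x) \, Dh(x)^{\top} \quad \text{does not depend on $x \in \R^n$.}
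\end{align}
If $\sigma$ is constant, this says that $h$ is affine, whatever the drift may be; see Theorem \ref{thm-main}. Moreover, suppose that $Dh(x)$ has rank $n$ for some $x$, as is the case for every nonconstant sensor if $n=1$. Then the following are equivalent:
\begin{enumerate}
\item[(i)] The estimate $\hat h$ has a finite dimensional filter.
\item[(ii)] The model is of Bene\v{s} type.
\item[(iii)] The whole conditional distribution has a filter of dimension $2n$.
\end{enumerate}
This converse to the theorem of Bene\v{s} is Theorem \ref{thm-Benes}. The rank condition cannot be omitted, and $\hat h$ cannot be replaced by an arbitrary nonconstant statistic; see Examples \ref{ex-sensors} and \ref{ex-sharp}.

The proof has two parts. In the first part we show that, on the functions which can be detected from the future of $h(X)$, the solutions of the controlled Zakai equation have finite rank, and that the commutators of its coefficients are tangent to the resulting manifold. The ideas here are known: the rank argument belongs to realization theory \cite{Fliess, HMS, Emerson}, observable functions go back to van Handel \cite{vanHandel}, and test functions are used as coordinates on invariant manifolds of SPDEs in \cite{Filipovic, BT}. For $\sigma = \Id$, this part and Ocone's argument would give $\deg h \leq 2$.

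The second part contains the main new argument. If (\ref{constant}) fails, then multiplication by a function $q$ resembling a squared distance is tangent to the manifold. By convexity, $q$ must then have all exponential moments. On the other hand, rescaling along the gradient flow of $q$ shows that the generator of a squared Bessel process is tangent as well, and this generator destroys exponential moments. Euler operators have been applied to estimation algebras before (see, for example \cite{Wu-Yau}); here we need the group which they generate.

The remaining sections are arranged as follows. Section \ref{sec-filters} contains the framework, and Section \ref{sec-results} the results and their consequences. The two parts of the proof occupy Sections \ref{sec-tangent} and \ref{sec-positive}. Section \ref{sec-Benes} deals with models of Bene\v{s} type. Estimates for the function $q$ and an algebraic lemma are collected in Appendices \ref{app-q} and \ref{app-quartic}.

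\section{Finite dimensional filters}\label{sec-filters}

In this section we fix the assumptions and the notion of a filter. Let $\cale$ be the algebra of all smooth functions on $\R^n$ such that each derivative, including the function itself, is bounded by $Ce^{C|x|}$ for some $C$. The letter $C$ denotes constants which may change from line to line. We fix a horizon $T > 0$. In (\ref{model}), the variable $X_0$ and the standard Wiener processes $V,W$ are independent.

\begin{assumption}\label{ass}
Throughout the paper, we suppose that for some $\epsilon > 0$:
\begin{enumerate}
\item $\sigma : \R^n \to \R^{n \times n}$ is smooth, it is bounded together with each of its derivatives, and $a := \sigma \sigma^{\top} \geq \epsilon \, \Id$.
\item $b$ is Lipschitz continuous, and the components of $b$ and $h$ belong to $\cale$.
\item $\int e^{\epsilon |x|^2} \mu(dx) < \infty$.
\end{enumerate}
\end{assumption}

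We set $Z := h(X)$. The law of the signal with initial distribution $\nu$ is denoted by $\bbp_{\nu}$. By Gronwall's inequality we have
\begin{align*}
\sup_{t \leq T} |X_t| \leq C \bigg( 1 + |X_0| + \sup_{t \leq T} \Big| \int_0^t \sigma(X_s) dV_s \Big| \bigg),
\end{align*}
and the last supremum has Gaussian tails, uniformly in $X_0$. Hence, for every $c > 0$ and some $\delta_0 > 0$,
\begin{align}\label{moments}
\E_x \Big[ \exp \big( c \sup_{t \leq T} |X_t| \big) \Big] \leq C e^{C|x|}, \qquad \E_{\mu} \Big[ \exp \big( \delta_0 \sup_{t \leq T} |X_t|^2 \big) \Big] < \infty.
\end{align}
We identify functions with multiplication operators, and put
\begin{align*}
L := \tfrac12 \tr(a D^2) + b \cdot \nabla, \qquad L_0 := L - \tfrac12 |h|^2, \qquad \Gamma(f,g) := \nabla f \cdot a \nabla g.
\end{align*}
Then we have
\begin{align}\label{brackets}
[L_0,f] = \Gamma(f,\cdot) + Lf, \qquad [[L_0,f],g] = \Gamma(f,g).
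\end{align}

We will use the following standard facts; see \cite[Chap. 3]{Bain-Crisan} and \cite[Chap. 7]{LS}. The law of $Y$ on $[0,T]$ is equivalent to the Wiener measure $\bbw$. The conditional distribution of $X_t$, given the observation path $y$ up to time $t$, is $\pi_t^y = \tilde\pi_t^y / \tilde\pi_t^y(1)$, where
\begin{align}\label{KS}
\tilde\pi_t^y(\psi) = \E_{\mu} \bigg[ \psi(X_t) \exp \bigg( \int_0^t Z_s \cdot dy_s - \frac12 \int_0^t |Z_s|^2 ds \bigg) \bigg].
\end{align}
The density of the law of $Y|_{[0,t]}$ with respect to $\bbw$ is
\begin{align}\label{likelihood}
\tilde\pi_t^y(1) = \exp \bigg( \int_0^t \hat h_s \cdot dy_s - \frac12 \int_0^t |\hat h_s|^2 ds \bigg).
\end{align}

\begin{definition}\label{def-filter}
We say that $\hat h$ has an \emph{$m$-dimensional filter} if there are a smooth $m$-dimensional manifold $\calm$, a point $\xi_0 \in \calm$, smooth time dependent vector fields $\alpha_0,\ldots,\alpha_p$ on $\calm$ and a Borel mapping $\gamma : [0,T] \times \calm \to \R^p$ such that:
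\begin{enumerate}
\item The solution of $d\xi_t = \alpha_0(t,\xi_t) dt + \sum_{i=1}^p \alpha_i(t,\xi_t) \circ dY_t^i$, started at $\xi_0$, does not explode on $[0,T]$.
\item For almost every $t \in [0,T]$ we have $\hat h_t = \gamma(t,\xi_t)$ almost surely.
\end{enumerate}
\end{definition}

All these data may depend on $\mu$ and $T$.

\begin{definition}\label{def-Benes}
The model (\ref{model}) is of \emph{Bene\v{s} type} if, after transforming the signal by a diffeomorphism of $\R^n$, the following conditions hold:
\begin{enumerate}
\item $a = \Id$, and $h(x) = Hx + h(0)$ with a matrix $H$.
\item $b(x) = Mx + \nabla F(x)$ with a skew-symmetric matrix $M$ and a smooth function $F$.
\item $\eta := {\rm div} \, b + |b|^2 + |h|^2$ is a polynomial of degree at most two.
\end{enumerate}
\end{definition}

\section{The main results}\label{sec-results}

In this section we state the two theorems and discuss their scope.

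\begin{theorem}\label{thm-main}
Suppose that $\hat h$ has a finite dimensional filter. Then $\Gamma(h_i,h_j)$ is constant for all $i,j = 1,\ldots,p$. If $\sigma$ is constant, then $h$ is affine.
\end{theorem}

\begin{theorem}\label{thm-Benes}
Suppose that $Dh(x)$ has rank $n$ for some $x \in \R^n$, or that $\sigma$ is constant and $b$ is affine. Then the following are equivalent:
\begin{enumerate}
\item[(i)] The estimate $\hat h$ has a finite dimensional filter.
\item[(ii)] The model is of Bene\v{s} type.
\item[(iii)] The conditional distribution $\pi_t$ is a Borel function of $(t,\xi_t)$, where $\xi$ solves a linear SDE in $\R^{2n}$ with constant coefficients, driven by $Y$.
\end{enumerate}
\end{theorem}

We postpone the proofs to Sections \ref{sec-positive} and \ref{sec-Benes}, and first draw some conclusions. Note that (ii) involves neither $\mu$ nor $T$.

\begin{corollary}
Let $n = 1$ and $\sigma = 1$, and suppose that $h$ is not constant. Then $\hat h$ has a finite dimensional filter if and only if $h$ is affine and $b' + b^2$ is a polynomial of degree at most two.
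\end{corollary}

\begin{proof}
Apply Theorem \ref{thm-Benes}, noting that only the diffeomorphisms $x \mapsto \pm x + c$ preserve the condition $a = 1$.
\end{proof}

\begin{example}[Nonlinear sensors]\label{ex-sensors}
Let $\sigma$ be constant. For each of the sensors $|x|^2$, $x_1 x_2$, $x_1 + x_1^3$, $e^{x_1}$ and $\sqrt{1+|x|^2}$, no choice of $b$ and $\mu$ satisfying Assumption \ref{ass} gives a finite dimensional filter for $\hat h$. Other statistics may be trivial: for $h(x) = |x|^2$, $b = 0$ and $X_0 = 0$, symmetry gives $\E[X_t \,|\, \caly_t] = 0$.
\end{example}

\begin{example}[A hidden component]\label{ex-sharp}
Let $n=2$, $\sigma = \Id$, $b(x) = (0,\sin x_1)$ and $h(x) = x_1$. The first component of $X$ is a Brownian motion, so that $\hat h$ has a finite dimensional filter. The model is not of Bene\v{s} type, because the curl of $b$ is not constant. The Lie algebra generated by $L_0$ and $h$ is infinite dimensional, since it contains $\cos(x_1) \partial_2$, whose $k$-fold bracket with $L_0$ has order $k+1$.
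\end{example}

\section{The invariant manifold of a filter}\label{sec-tangent}

In this section and the next one we suppose that $\hat h$ has an $m$-dimensional filter. Section \ref{sub-obs} introduces the relevant test functions, Section \ref{sub-rank} provides a rank bound, and Section \ref{sub-tangent} derives the tangency conditions.

\subsection{Observable functions}\label{sub-obs}

Let $\calp$ be the set of probability measures $\nu$ on $\R^n$ with $\nu(e^{c|x|}) < \infty$ for all $c$. For $\nu,\nu' \in \calp$ and $\tau \in (0,T]$ we write $\nu \sim_{\tau} \nu'$ if $Z|_{[0,\tau]}$ has the same law under $\bbp_{\nu}$ and $\bbp_{\nu'}$.

\begin{definition}
Let $\psi, f \in \cale$.
\begin{enumerate}
\item We call $\psi$ \emph{observable} if $\nu(\psi) = \nu'(\psi)$ whenever $\nu \sim_{\tau} \nu'$ for some $\tau > 0$. The space of observable functions is denoted by $\calo$.
\item We call $f$ \emph{visible} if for all $\nu \in \calp$ and $s \in (0,T]$ the path $f(X)|_{[0,s]}$ is measurable with respect to the $\bbp_{\nu}$-completion of the $\sigma$-algebra generated by $Z|_{[0,s]}$.
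\end{enumerate}
\end{definition}

We say that functions converge \emph{dominatedly} if they converge pointwise and have a common bound $Ce^{C|x|}$. A dominated limit of observable functions is observable, provided that it belongs to $\cale$. The functions $h_i$ are visible, and so is every element of $\cale$ which is a Borel function of finitely many visible functions.

\begin{lemma}\label{lemma-obs}
Let $f,g$ be visible, and let $\psi \in \calo$.
\begin{enumerate}
\item If $\nu \sim_{\tau} \nu'$, $0 < s < \tau$, and $\Xi$ is a bounded Borel functional of $f(X)|_{[0,s]}$, then $\E_{\nu}[\Xi \, \psi(X_s)] = \E_{\nu'}[\Xi \, \psi(X_s)]$.
\item The functions $f$, $f\psi$ and $L_0 \psi$ are observable.
\item The function $\Gamma(f,g)$ is visible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By linearity we may assume $\Xi \geq 1$. Visibility, applied to $(\nu+\nu')/2$, shows that $\Xi$ agrees under both measures with one Borel functional of $Z|_{[0,s]}$. Define $\bar\nu := \E_{\nu}[\Xi ; X_s \in \cdot\,] / \E_{\nu}[\Xi] \in \calp$, and likewise $\bar\nu'$. The two denominators coincide, and the Markov property gives $\bar\nu \sim_{\tau-s} \bar\nu'$. Hence $\bar\nu(\psi) = \bar\nu'(\psi)$.

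(2) Take for $\Xi$ a truncation of $f(X_0)$, let $s \to 0$, and remove the truncation. This gives $f\psi \in \calo$, and $f \in \calo$ because $1 \in \calo$. Taking $\Xi = 1$ and differentiating at $s=0$ gives $L\psi \in \calo$. Finally, $|h|^2$ is visible.

(3) The covariation $\int_0^t \Gamma(f,g)(X_s) ds$ of $f(X)$ and $g(X)$ is a limit in probability of functionals of these paths on $[0,t]$, and its integrand is continuous.
\end{proof}

\subsection{The rank bound}\label{sub-rank}

We regard $\xi_t$ as a Borel function of the path $y$.

\begin{lemma}\label{lemma-state}
Let $t \in (0,T)$.
\begin{enumerate}
\item There is a set of full $\bbw$-measure on which $\xi_t(y) = \xi_t(y')$ implies $\pi_t^y|_{\calo} = \pi_t^{y'}|_{\calo}$.
\item Let $k_1,\ldots,k_l : [0,T] \to \R^p$ be smooth. For $\theta \in \R^l$ put $k_{\theta} := \sum_i \theta_i k_i$ and $y_{\theta} := y + \int_0^{\cdot} k_{\theta}(s) ds$. Then, for $\bbw$-almost every $y$, the mapping $\theta \mapsto \xi_t(y_{\theta})$ agrees almost everywhere on some nonempty open set with a $C^1$-mapping.
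\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $y^+ := (y_{t+s} - y_t)_{s \leq T-t}$. Under $\bbw$ this path is independent of $y|_{[0,t]}$. By uniqueness for the equation of $\xi$, the process $\xi|_{[t,T]}$ is adapted to the completed filtration generated by $\xi_t$ and $y^+$. Thus, by (\ref{likelihood}), the quotient $\tilde\pi_T^y(1)/\tilde\pi_t^y(1)$ is almost surely a Borel function of $(\xi_t,y^+)$. This quotient is the conditional density of $Y^+$ given $\caly_t$. Hence, on a set of full measure, the conditional law of $Y^+$ depends on the past only through $\xi_t$.

By the Markov property, this conditional law is almost surely the convolution of the Wiener measure with the law of $\int_0^{\cdot} Z_s ds$ under $\bbp_{\pi_t^y}$. The characteristic functional of the Wiener measure has no zeros, and $\pi_t^y \in \calp$ almost surely by (\ref{moments}). Therefore, on a set of full measure, $\xi_t(y) = \xi_t(y')$ implies $\pi_t^y \sim_{T-t} \pi_t^{y'}$.

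(2) For fixed $\theta$, by the Cameron--Martin theorem $(\theta,\xi(y_{\theta}))$ is a non-exploding solution of an SDE with smooth coefficients on $\R^l \times \calm$, driven by $y$, whose first component is constant. The maximal solutions of such an SDE have a version for which the set of initial values surviving beyond time $t$ is open, and which is smooth on this set \cite[Sections 4.7 and 4.8]{Kunita}. The claim follows from Fubini's theorem.
\end{proof}

Let $\calz := \R \times C^{\infty}([0,T];\R^p)$. For $z = (c,u) \in \calz$ and $t \in (0,T)$ we define
\begin{align}\label{def-rho}
\rho_t^z(\psi) := \E_{\mu} \bigg[ \psi(X_t) \exp \bigg( c + \int_0^t u(s) \cdot Z_s \, ds - \frac12 \int_0^t |Z_s|^2 ds \bigg) \bigg].
\end{align}
The measure $\rho_t^z$ is equivalent to the law of $X_t$, which has full support by ellipticity. Let $z$ vary in a finite dimensional affine subspace. Then the exponential in (\ref{def-rho}) is bounded, locally uniformly in $z$, even for complex $z$. Hence $\rho_t^z(\psi)$ is real analytic in $z$ for $\psi \in \cale$, and $\rho_t^z$ and its $z$-derivatives are measures dominated by a multiple of the law of $X_t$, locally uniformly in $z$. It\^{o}'s formula gives the controlled Zakai equation
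\begin{align}\label{Zakai}
\partial_t \rho_t^z(\psi) = \rho_t^z \big( (L_0 + u(t) \cdot h) \psi \big), \quad \psi \in \cale,
\end{align}
and by iteration $\rho_t^z(\psi)$ is smooth in $(t,z)$. We set
\begin{align*}
\calt_{t,z} := \{ \partial_k \rho_t^z |_{\calo} : k \in \calz \}.
\end{align*}
This is a space of linear functionals on $\calo$ which contains $\rho_t^z|_{\calo}$.

\begin{proposition}\label{prop-rank}
We have $\dim \calt_{t,z} \leq m+1$ for all $t \in (0,T)$ and $z \in \calz$.
\end{proposition}

\begin{proof}
Suppose that this fails at $t$ and $z = (c,u)$. Then there are smooth $k_1,\ldots,k_{m+1}$ and $\psi = (\psi_1,\ldots,\psi_{m+1}) \in \calo^{m+1}$ such that
\begin{align*}
\theta \mapsto \rho_t^{(0,u+k_{\theta})}(\psi) / \rho_t^{(0,u+k_{\theta})}(1)
\end{align*}
has a Jacobian determinant $\Delta \neq 0$ at $\theta = 0$. We first transfer this property to typical paths $y$.

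Choose an orthonormal basis $(e_j)$ of $L^2([0,t];\R^p)$ such that $u$ and the $k_i$ lie in $E_N := {\rm lin}\{e_1,\ldots,e_N\}$ for large $N$, and let $P_N$ be the projection onto $E_N$. Under $\bbw$, the variables $y^j := \int_0^t e_j \cdot dy$ are independent and standard normal. For $v \in E_N$ put
\begin{align*}
\Lambda_N &:= \exp \bigg( \sum_{j > N} \la Z,e_j \ra y^j - \frac12 \| Z - P_N Z \|^2 \bigg),
\\ R_N(v,y;\psi) &:= \E_{\mu} \big[ \psi(X_t) \, e^{\la v,Z \ra - \frac12 \| P_N Z \|^2} \Lambda_N \big].
\end{align*}
For fixed $Z$, the variable $\Lambda_N$ has $\bbw$-mean one. Hence $\E_{\mu}[(1+|\psi(X_t)|)\Lambda_N]$ is finite for almost every $y$, and then $R_N$ is analytic in $v$. Let $\Delta_N(v,y)$ be the Jacobian determinant at $\theta = 0$ of
\begin{align*}
\Pi_{v,y}(\theta) := R_N(v+k_{\theta},y;\psi) / R_N(v+k_{\theta},y;1).
\end{align*}
For fixed $Z$ we have $\Lambda_N \to 1$ in $L^1(\bbw)$. Moreover, $(1+|\la k_i,Z \ra|) e^{\la u,Z \ra - \frac12 \| P_N Z \|^2}$ is bounded uniformly in $Z$ and large $N$, because $u,k_i \in E_N$. By dominated convergence, $R_N$ and its derivatives in the directions $k_i$ converge at $v=u$ in $L^1(\bbw)$ to the corresponding quantities for $\rho_t^{(0,u)}$. Thus $\Delta_N(u,\cdot) \to \Delta$ in probability.

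Fix a large $N$ such that $\Delta_N(u,y) \neq 0$ with positive probability. For such $y$, analyticity gives $\Delta_N(v,y) \neq 0$ for almost every $v$. The vector $v(y) := \sum_{j \leq N} y^j e_j$ has a density and is independent of $(y^j)_{j > N}$. Hence, with positive probability, the analytic mapping $\Pi := \Pi_{v(y),y}$ is a local diffeomorphism outside a nowhere dense set.

By (\ref{KS}), the Cameron--Martin theorem and Fubini's theorem, for almost every $y$ and almost every $\theta$ we have $\Pi(\theta) = \pi_t^{y_{\theta}}(\psi)$, and $y_{\theta}$ lies in the set from Lemma \ref{lemma-state}(1). Choose $y$ with all these properties, and shrink the open set from Lemma \ref{lemma-state}(2) so that $\Pi$ is injective on it. We obtain a $C^1$-mapping from an open subset of $\R^{m+1}$ to $\calm$ which is injective on a set of full measure. On a smaller open set its rank is constant and at most $m$, so that in suitable $C^1$-coordinates it does not depend on the last variable. This contradicts Fubini's theorem.
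\end{proof}

\subsection{Tangent operators}\label{sub-tangent}

Let $r$ be the maximum of $\dim \calt_{t,z}$. The pairs $(t,z)$ at which it is attained are called \emph{regular}.

\begin{definition}
A linear operator $A : \calo \to \calo$ is \emph{tangent} if $\rho_t^z \circ A \in \calt_{t,z}$ for every regular pair $(t,z)$.
\end{definition}

Given a regular pair $(t_0,z_0)$, choose $k_1,\ldots,k_r \in \calz$ and $\psi_1,\ldots,\psi_r \in \calo$ such that
\begin{align}\label{matrix-J}
J(t,z) := \big( \partial_{k_i} \rho_t^z(\psi_j) \big)_{i,j = 1,\ldots,r}
\end{align}
is invertible at $(t_0,z_0)$, and identify $z_0 + {\rm lin}\{k_1,\ldots,k_r\}$ with $\R^r$. On the open subset of $(0,T) \times \R^r$ where $J$ is invertible, all pairs are regular and the functionals $\partial_{k_i}\rho_t^z$ form a basis of $\calt_{t,z}$. On this set, each tangent operator $A$ therefore determines a vector field $\widehat A = \sum_i c_i(t,z) \partial_{k_i}$ such that
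\begin{align}\label{vector-field}
\widehat A \, \rho(\psi) = \rho(A\psi), \quad \psi \in \calo.
\end{align}
It is smooth by Cramer's rule.

\begin{lemma}\label{lemma-Lie}
The tangent operators form a Lie algebra which contains $1,h_1,\ldots,h_p$ and is invariant under $[L_0,\cdot\,]$.
\end{lemma}

\begin{proof}
The identity is tangent because $\rho_t^z \in \calt_{t,z}$. If the $i$-th component of $k$ is a smooth probability density on $[0,t]$ which concentrates at $t$, and the other components vanish, then $\partial_{(0,k)} \rho_t^z(\psi) \to \rho_t^z(h_i \psi)$. A finite dimensional space of functionals is closed under pointwise limits, and hence $h_i$ is tangent.

Let $A,B$ be tangent, and consider the above coordinates around a regular pair. By (\ref{vector-field}) we have $[\widehat A,\widehat B] \rho(\psi) = \rho([A,B]\psi)$, so that $[A,B]$ is tangent. By (\ref{Zakai}), the vector field $\widehat L_0 := \partial_t - \sum_i u_i(t) \widehat{h_i}$ satisfies (\ref{vector-field}) for the operator $L_0$, where $\widehat{h_i}$ is the vector field of the operator $h_i$. Hence $[\widehat L_0,\widehat A] \rho(\psi) = \rho([L_0,A]\psi)$. Since $[\widehat L_0,\widehat A]$ has no $\partial_t$-component, $[L_0,A]$ is tangent.
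\end{proof}

Let $\calf$ be the space of all visible functions whose multiplication operators are tangent.

\begin{proposition}\label{prop-F}
The space $\calf$ contains $1,h_1,\ldots,h_p$, it is closed under $\Gamma$, and $\dim \calf \leq m+1$.
\end{proposition}

\begin{proof}
The first two claims follow from (\ref{brackets}) and Lemmas \ref{lemma-obs} and \ref{lemma-Lie}. At a regular pair, $f \mapsto \rho_t^z(f \,\cdot\,)$ maps $\calf$ into $\calt_{t,z}$. This mapping is injective, because $f \in \calo$ and $\rho_t^z(f^2) > 0$ for $f \neq 0$.
\end{proof}

\section{Nonnegative tangent functions}\label{sec-positive}

The aim of this section is the following result.

\begin{proposition}\label{prop-positive}
Every nonnegative function in $\calf$ is constant. Consequently, $\Gamma(f,g)$ is constant for all $f,g \in \calf$.
\end{proposition}

The second claim follows from the first by polarization, since $0 \leq \Gamma(f,f) \in \calf$. Before turning to the proof, we deduce the main theorem.

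\begin{proof}[Proof of Theorem \ref{thm-main}]
As $h_i \in \calf$, only the last statement remains to be shown. After a linear change of variables we have $a = \Id$, and $|\nabla h_i|$ is constant. The flow of $\nabla h_i$ is then complete. Differentiating $|\nabla h_i|^2$ twice, we see that $P = D^2 h_i$ satisfies $P' = -P^2$ along this flow. The only symmetric solution of this equation on the whole line is $P = 0$.
\end{proof}

For the rest of the section we suppose, towards a contradiction, that $\calf$ contains a nonconstant function $f_0 \geq 0$. Subtracting a constant, we arrange that $\inf f_0 = 0$.

\subsection{Construction of a dilation group}

\begin{lemma}\label{lemma-q}
There is a nonconstant function $q \in \calf$ with $q \geq 0$ and $\Gamma(q,q) = 2q$.
\end{lemma}

\begin{proof}
We first show that $\Gamma(g,g) \leq C_g \, g$ for every nonnegative $g \in \calf$. Since $\calf$ is finite dimensional, the equation $\partial_s g_s = \frac12 \Gamma(g_s,g_s)$ with $g_0 = g$ has a solution in $\calf$ on some interval $[0,\delta]$, and $g_s \geq g \geq 0$. The function $e := \partial_s g_s$ satisfies $\partial_s e = \Gamma(g_s,e)$. Hence it is constant along the solutions of $x_s' = -a \nabla g_s(x_s)$. These solutions therefore have bounded speed and exist on $[0,\delta]$. Since $\frac{d}{ds} g_s(x_s) = -e$, we obtain
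\begin{align*}
0 \leq g_{\delta}(x_{\delta}) = g(x_0) - \tfrac{\delta}{2} \Gamma(g,g)(x_0), \quad x_0 \in \R^n.
\end{align*}

Now consider the subspace of those $g \in \calf$ for which $|g| \leq C f_0$ with some $C$. It contains $f_0$, but no nonzero constant. Its nonnegative elements form a closed convex cone without lines, which thus has a compact convex base. By the first step, $g \mapsto \Gamma(g,g)$ maps nonzero elements of this cone to nonzero elements of this cone. Brouwer's theorem provides a nonzero element $g$ with $\Gamma(g,g) = cg$ for some $c > 0$. We take $q := 2g/c$.
\end{proof}

We fix such a function $q$, and use the flow $\varphi_{\theta}$ of $a\nabla q$, the class $\cale^q$, the constant $\kappa \geq 0$ and the function $w > 0$ from Proposition \ref{prop-q}. The tangent operator
\begin{align*}
K := [L_0,q] = \Gamma(q,\cdot) + Lq
\end{align*}
generates on smooth functions the group
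\begin{align*}
G_{\theta} \psi := (\psi \circ \varphi_{\theta}) \exp \bigg( \int_0^{\theta} (Lq) \circ \varphi_s \, ds \bigg), \quad \theta \in \R.
\end{align*}
Let $\calo_q$ be the space of all $\psi \in \calo$ such that $q$ is bounded on the support of $\psi$. It is invariant under $L_0$, under $K$, and under multiplication by smooth functions of $q$. We fix $\chi \in C_c^{\infty}(\R;[0,1])$ which equals one on $[0,1]$ and is nonincreasing on $\R_+$.

\begin{lemma}\label{lemma-group}
We have $G_{\theta} \calo_q \subset \calo_q$ for all $\theta \in \R$, and $w \, g(q) \in \calo_q$ for all $g \in C_c^{\infty}(\R)$.
\end{lemma}

\begin{proof}
Let $\psi \in \calo_q$ be supported in $\{ q \leq R \}$. By Proposition \ref{prop-q}, the function $G_{\theta}\psi$ belongs to $\cale$ and is supported in $\{ q \leq R' \}$, where $R' := e^{2|\theta|}R$. To prove that it is observable, let $\nu \sim_{\tau} \nu'$. For $0 < s < \tau \wedge 1$ put $\lambda := \theta/s$ and
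\begin{align*}
\Xi_s := \chi \Big( \sup_{t \leq s} q(X_t) / R' \Big) \exp \bigg( \lambda \big( q(X_s) - q(X_0) \big) - \lambda^2 \int_0^s q(X_t) dt \bigg).
\end{align*}
This is a bounded functional of $q(X)|_{[0,s]}$. Since $\Gamma(q,q) = 2q$, the exponential is the product of $\exp(\lambda \int_0^s Lq(X_t) dt)$ and the Girsanov density which adds the drift $\lambda a \nabla q$. This drift has linear growth. After rescaling time, we obtain
\begin{align*}
\E_x[\Xi_s \psi(X_s)] = \E \bigg[ \chi \Big( \sup_{t \leq 1} q(\bar X_t) / R' \Big) \psi(\bar X_1) \exp \bigg( \theta \int_0^1 Lq(\bar X_t) dt \bigg) \bigg],
\end{align*}
where
\begin{align*}
d\bar X_t = (\theta a \nabla q + s b)(\bar X_t) dt + \sqrt{s} \, \sigma(\bar X_t) dV_t, \quad \bar X_0 = x.
\end{align*}
As $s \to 0$, we have $\bar X_t \to \varphi_{\theta t}(x)$ in probability, uniformly for $t \leq 1$. By Proposition \ref{prop-q}(2) the integrand is bounded by $C \exp(C \sup_{t \leq 1} |\bar X_t|)$, and the first estimate in (\ref{moments}) holds for $\bar X$ uniformly in $s$. Hence $\E_x[\Xi_s \psi(X_s)]$ converges dominatedly to $G_{\theta}\psi(x)$; in the limit the cutoff equals one wherever $\psi(\varphi_{\theta}(x)) \neq 0$. Lemma \ref{lemma-obs}(1) now gives $\nu(G_{\theta}\psi) = \nu'(G_{\theta}\psi)$.

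For the second claim, note that $g(q) e^{-\kappa\theta} G_{\theta}(\chi(q)) \in \calo_q$. By Proposition \ref{prop-q}(3), these functions converge dominatedly to $w \, g(q) \in \cale$ as $\theta \to -\infty$.
\end{proof}

\begin{remark}
Gradient flows are obtained in a similar way, from large multipliers acting for a short time, in the control of Schr\"odinger equations; see \cite{BP}.
\end{remark}

We now fix a regular pair $(t_0,z_0)$ and coordinates as in (\ref{matrix-J}). Replacing $\psi_j$ by $\chi(q/N)\psi_j$ with $N$ large, we may assume that $\psi_j \in \calo_q$. From now on we write $\rho^z := \rho_{t_0}^z$ for $z \in \R^r$, and we set $U := \{ z \in \R^r : \det J(t_0,z) \neq 0 \}$. The vector fields $\widehat q$ and $\widehat K$ on $U$ have local flows $\Sigma_{\theta}$ and $\Theta_{\theta}$, which are defined on an open neighborhood $U_0$ of $z_0$ for $|\theta| \leq \delta$, with some $\delta > 0$.

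\begin{lemma}\label{lemma-flows}
For $z \in U_0$, $|\theta| \leq \delta$ and $\psi \in \calo_q$ we have
\begin{align*}
\rho^{\Sigma_{\theta} z}(\psi) = \rho^z(e^{\theta q} \psi) \quad \text{and} \quad \rho^{\Theta_{\theta} z}(\psi) = \rho^z(G_{\theta} \psi).
\end{align*}
\end{lemma}

\begin{proof}
By dominated convergence, the function $(s,s') \mapsto \rho^{\Theta_s z}(G_{s'}\psi)$ is of class $C^1$. By Lemma \ref{lemma-group} and (\ref{vector-field}), both partial derivatives equal $\rho^{\Theta_s z}(K G_{s'}\psi)$. Hence the function is constant on the segment from $(\theta,0)$ to $(0,\theta)$. The first identity follows in the same way.
\end{proof}

\subsection{Exponential moments}

The next lemma uses that $\rho^z$ is a finite measure for \emph{every} $z \in \R^r$, which is due to the term $-\frac12 |Z|^2$ in (\ref{def-rho}).

\begin{lemma}\label{lemma-moments}
For every $\lambda \geq 0$, the function $z \mapsto \rho^z(w e^{\lambda q})$ is finite and locally bounded on $\R^r$.
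\end{lemma}

\begin{proof}
Put $\lambda^*(z) := \sup \{ \lambda \geq 0 : \rho^z(e^{\lambda q}) < \infty \}$. By (\ref{def-rho}), the set of all $(z,\lambda)$ with $\rho^z(e^{\lambda q}) < \infty$ is convex, and it contains $\R^r \times \{0\}$. If it contains $(z,\lambda)$, it therefore contains $(z',\beta\lambda)$ for all $z' \in \R^r$ and $\beta \in (0,1)$. Hence $\lambda^*$ is constant.

On the other hand, apply Lemma \ref{lemma-flows} to $\psi = \chi(q/N) e^{\lambda q}$ and let $N \to \infty$. By monotone convergence we get $\lambda^*(\Sigma_{-\delta} z_0) = \lambda^*(z_0) + \delta$. It follows that $\lambda^* = \infty$.

By Proposition \ref{prop-q}(3) we have $w \leq C \exp(\delta_0 |x|^2/2 + Cq)$. Thus $\rho^z(w e^{\lambda q})$ is finite by (\ref{moments}) and the Cauchy--Schwarz inequality. Being convex in $z$, it is locally bounded.
\end{proof}

\subsection{The squared Bessel flow}

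We call a linear operator $B : \calo_q \to \calo_q$ \emph{tangent on} an open set $U' \subset U$ if there is a smooth vector field $\widehat B$ on $U'$ with $\widehat B \rho(\psi) = \rho(B\psi)$ for all $\psi \in \calo_q$.

\begin{lemma}\label{lemma-conjugate}
If $B$ is tangent on $U$, then so is $G_{\theta} B G_{-\theta}$ for every $\theta \in \R$.
\end{lemma}

\begin{proof}
Since $\delta$ does not depend on $B$, by iteration it suffices to consider $|\theta| \leq \delta$. Put $B' := G_{\theta} B G_{-\theta}$. For $z \in U_0$ and $\psi \in \calo_q$, Lemma \ref{lemma-flows} gives
\begin{align*}
\rho^z(\psi) = \rho^{\Theta_{\theta} z}(G_{-\theta}\psi) \quad \text{and} \quad \rho^z(B'\psi) = \rho^{\Theta_{\theta} z}(B G_{-\theta}\psi).
\end{align*}
Hence $B'$ is tangent on $U_0$, with the vector field $D\Theta_{\theta}(z)^{-1} \widehat B(\Theta_{\theta} z)$. Now, $B'$ is tangent on an open subset of $U$ if and only if the determinants
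\begin{align*}
\det \begin{pmatrix} J(t_0,z) & (\partial_{k_i} \rho^z(\psi))_i \\ (\rho^z(B'\psi_j))_j & \rho^z(B'\psi) \end{pmatrix}, \quad \psi \in \calo_q,
\end{align*}
vanish there. They are analytic on $\R^r$ and vanish on $U_0$, so they vanish on $U$.
\end{proof}

Let $\nu^z$ be the image of the measure $w\rho^z$ under $q$, and define
\begin{align*}
(\calb g)(x) := x g''(x) + \kappa g'(x), \quad x \in \R.
\end{align*}

\begin{lemma}\label{lemma-Bessel}
For each $z \in U$, the functional $g \mapsto \nu^z(\calb g)$ on $C_c^{\infty}(\R)$ is a linear combination of $\partial_{k_1}\nu^z,\ldots,\partial_{k_r}\nu^z$.
\end{lemma}

\begin{proof}
Since $Kw = \kappa w$, for every smooth function $f$ we have
\begin{align*}
K(wf) = w \big( \Gamma(q,f) + \kappa f \big) \quad \text{and} \quad G_{\theta}(wf) = e^{\kappa\theta} w \, (f \circ \varphi_{\theta}).
\end{align*}
Put $v := (L_0 w)/w$. This function lies in $\cale^q$, because $\log w$ does. The product rule, together with $\Gamma(q,q) = 2q$ and $Kw = \kappa w$, yields
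\begin{align*}
L_0(w \, g(q)) = w \big( (\calb g)(q) + v \, g(q) \big).
\end{align*}
The operator $A := [K,L_0]$ is tangent by Lemma \ref{lemma-Lie}. As $\Gamma(q,g(q)) = 2q g'(q)$ and $[2x\partial_x,\calb] = -2\calb$, we find
\begin{align*}
A(w \, g(q)) = w \big( -2 (\calb g)(q) + \Gamma(q,v) \, g(q) \big).
\end{align*}
Using $q \circ \varphi_{\theta} = e^{2\theta} q$, we arrive at
\begin{align*}
-\tfrac12 e^{2\theta} \, G_{\theta} A G_{-\theta} (w \, g(q)) = w \, (\calb g)(q) - \tfrac12 e^{2\theta} \, w \, g(q) \, \big( \Gamma(q,v) \circ \varphi_{\theta} \big).
\end{align*}
By Proposition \ref{prop-q}(1), the right-hand side converges dominatedly to $w \, (\calb g)(q)$ as $\theta \to -\infty$. By Lemmas \ref{lemma-group} and \ref{lemma-conjugate}, applying $\rho^z$ to the left-hand side gives a functional of $g$ in the span of the $\partial_{k_i}\nu^z$. This span is closed under pointwise limits.
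\end{proof}

We can now conclude.

\begin{proof}[Proof of Proposition \ref{prop-positive}]
Choose a point of $U$ at which the span of the $\partial_{k_i}\nu^z$ has maximal dimension. Near this point, Lemma \ref{lemma-Bessel} and Cramer's rule provide a smooth vector field along which the derivative of $\nu^z(g)$ is $\nu^z(\calb g)$ for all $g \in C_c^{\infty}(\R)$. Let $z(s)$, $s \in [0,s_0]$, be an integral curve, where $s_0 > 0$. Then
\begin{align*}
\nu^{z(s)}(g) = \nu^{z(0)}(g) + \int_0^s \nu^{z(s')}(\calb g) \, ds'.
\end{align*}
By Lemma \ref{lemma-moments}, each exponential moment of $\nu^{z(s)}$ is bounded in $s$. Hence the identity extends by truncation to $g(x) = e^{\lambda x}$ and $g(x) = x e^{\lambda x}$. Thus $\Phi(s,\lambda) := \int e^{\lambda x} \nu^{z(s)}(dx)$ is of class $C^1$ and satisfies
\begin{align*}
\partial_s \Phi = \lambda^2 \partial_{\lambda} \Phi + \kappa \lambda \Phi.
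\end{align*}
For $\lambda > 0$, the function $s \mapsto \Phi(s,\lambda/(1+\lambda s))$ is therefore nondecreasing, and so
\begin{align*}
\Phi(0,\lambda) \leq \Phi \Big( s_0, \frac{\lambda}{1+\lambda s_0} \Big) \leq \Phi(s_0,1/s_0) < \infty.
\end{align*}
Letting $\lambda \to \infty$, we see that $\nu^{z(0)}$ is concentrated at zero. Since $w > 0$ and $\rho^{z(0)}$ has full support, this means that $q = 0$, contradicting Lemma \ref{lemma-q}.
\end{proof}

\section{Models of Bene\v{s} type}\label{sec-Benes}

In this section we prove Theorem \ref{thm-Benes}. That models of Bene\v{s} type have finite dimensional filters is known \cite{Benes, Yau}. We include a short derivation in the form required here.

\begin{proposition}\label{prop-filter}
Consider a model of Bene\v{s} type in the coordinates of Definition \ref{def-Benes}. Put $Q := \frac12 D^2\eta$, and let
\begin{align*}
d\zeta_t = (2M\zeta_t - \vartheta_t) dt, \qquad d\vartheta_t = -Q\zeta_t \, dt + H^{\top} dY_t, \qquad \zeta_0 = \vartheta_0 = 0.
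\end{align*}
Then, up to a normalizing factor, $\pi_t(\psi)$ equals
\begin{align*}
\int \psi(x+\zeta_t) \exp \big( F(x+\zeta_t) - F(x) + (\vartheta_t - M\zeta_t) \cdot x \big) \rho_t^0(dx),
\end{align*}
where $\rho_t^0$ is the deterministic measure (\ref{def-rho}) with $z=0$.
\end{proposition}

\begin{proof}
The signal does not explode, so Girsanov's theorem applies. By It\^{o}'s formula for $F$, the expression (\ref{KS}) is proportional to
\begin{align*}
\E \bigg[ \psi(X_t) \exp \bigg( F(X_t) - F(X_0) + \int_0^t MX \cdot dX - \frac12 \int_0^t \eta(X) ds + \int_0^t HX \cdot dy \bigg) \bigg],
\end{align*}
where $X$ is now a Brownian motion with the given initial distribution, and the last integral is defined by integration by parts. For fixed $y$, the path $\zeta$ is of class $C^1$, and we replace $X$ by $X + \zeta$ using the Cameron--Martin formula. Apart from terms not depending on $X$, the exponent becomes the sum of
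\begin{align*}
F(X_t+\zeta_t) - F(X_0) + \int_0^t MX \cdot dX - \frac12 \int_0^t \eta(X) ds
\end{align*}
and
\begin{align*}
\int_0^t (M\zeta - \zeta') \cdot dX + \int_0^t X \cdot d(\vartheta - M\zeta).
\end{align*}
Since $M\zeta - \zeta' = \vartheta - M\zeta$, the latter expression equals $(\vartheta_t - M\zeta_t) \cdot X_t$. Comparison with the case $y = 0$ gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-Benes}]
(ii) $\Rightarrow$ (iii): See Proposition \ref{prop-filter}.

\noindent (iii) $\Rightarrow$ (i): We have $\hat h_t = \pi_t(h)$.

\noindent (i) $\Rightarrow$ (ii): If $\sigma$ is constant and $b$ is affine, then $h$ is affine by Theorem \ref{thm-main}, and the transformation $x \mapsto \sigma^{-1}x$ gives (ii).

Now suppose that $Dh$ has rank $n$ at some point. Then the constant matrix $(\Gamma(h_i,h_j))$ has rank $n$. Hence there are linear combinations $S_1,\ldots,S_n$ of the $h_i$ such that $\Gamma(S_i,S_j) = \delta_{ij}$. The matrix $DS \, \sigma$ is orthogonal, so that $DS$ has a bounded inverse. By Hadamard's global inverse function theorem, $S$ is a diffeomorphism of $\R^n$. In particular, every function in $\cale$ is visible.

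Let $\mathfrak{a}$ be the smallest Lie algebra of differential operators which contains $1,h_1,\ldots,h_p$ and is invariant under $[L_0,\cdot\,]$. Its elements have coefficients in $\cale$, and they are tangent by Lemma \ref{lemma-Lie}. Thus every function $f \in \mathfrak{a}$ belongs to $\calf$, and $\Gamma(S_j,f)$ is constant by Proposition \ref{prop-positive}. We now use $S$ as coordinates. Then $a = \Id$, the coordinate functions belong to $\mathfrak{a}$, and \emph{every function in $\mathfrak{a}$ is affine}. In particular, $h$ is affine.

The remaining commutator computations are those of the theory of estimation algebras; cf.\ \cite{Yau-Hu}. With $D_i := \partial_i + b_i$ we have $L_0 = \frac12 \sum_i D_i^2 - \frac12 \eta$. The algebra $\mathfrak{a}$ contains
\begin{align*}
[L_0,x_j] = D_j \quad \text{and} \quad \omega_{ij} := [D_i,D_j] = \partial_i b_j - \partial_j b_i.
\end{align*}
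Hence the skew-symmetric matrix $\Omega = (\omega_{ij})$ is affine in $x$. Furthermore, $\mathfrak{a}$ contains
\begin{align}\label{L-D}
[L_0,D_j] &= \sum_i \omega_{ij} D_i + \frac12 \sum_i \partial_i \omega_{ij} + \frac12 \partial_j \eta,
\\ \notag [[L_0,D_j],D_l] &= \sum_i \omega_{ij} \omega_{il} - \frac12 \partial_j \partial_l \eta - \sum_i (\partial_l \omega_{ij}) D_i.
\end{align}
The coefficients $\partial_l \omega_{ij}$ are constant, and therefore $\Omega^{\top}\Omega - \frac12 D^2\eta$ is affine. So $\eta$ is a polynomial of degree at most four. Its quartic part $\eta_4$ and the linear part $\Omega_1$ of $\Omega$ satisfy $\Omega_1^{\top}\Omega_1 = \frac12 D^2\eta_4$. By Lemma \ref{lemma-quartic} the matrix $\Omega$ is constant. Now (\ref{L-D}) shows that $\partial_j\eta \in \mathfrak{a}$, whence $\deg \eta \leq 2$. Finally, for $M := \frac12 \Omega^{\top}$ the vector field $b(x) - Mx$ has a symmetric derivative, and so it is a gradient.
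\end{proof}

\appendix

\section{The equation $\Gamma(q,q) = 2q$}\label{app-q}

This appendix contains the estimates used in Section \ref{sec-positive}. Let $q \in \cale$ satisfy $\Gamma(q,q) = 2q$, and let $\varphi_{\theta}$ be the flow of $a\nabla q$. We denote by $\cale^q$ the algebra of smooth functions such that, on each set $\{ q \leq R \}$, each derivative is bounded by $Ce^{C|x|}$ for some $C$.

\begin{proposition}\label{prop-q}
The function $q$ has the following properties:
\begin{enumerate}
\item We have $|\nabla q| \leq C\sqrt{q}$ and $\sqrt{q} \leq C(1+|x|)$. The flow is complete, and $q \circ \varphi_{\theta} = e^{2\theta} q$. If $f \in \cale^q$, then $f \circ \varphi_{\theta} \in \cale^q$, with bounds which are uniform as long as $\theta$ is bounded from above.
\item We have $|Lq| \leq C(1+\sqrt{q})(1+|x|)$.
\item There is a constant $\kappa \geq 0$ such that the functions
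\begin{align*}
I_{\theta} := \int_{\theta}^0 (\kappa - Lq) \circ \varphi_s \, ds, \quad \theta \leq 0,
\end{align*}
are bounded in absolute value by $C(1+\sqrt{q})(1+|x|)$, and converge pointwise to some $I \in \cale^q$ as $\theta \to -\infty$. The function $w := e^I$ belongs to $\cale^q$ and satisfies $\Gamma(q,w) + w Lq = \kappa w$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Ellipticity gives $|\nabla q| \leq C\sqrt{q}$. Hence $\sqrt{q}$ is Lipschitz continuous, the flow is complete, and the equation gives $q \circ \varphi_{\theta} = e^{2\theta} q$. With $\mathcal{H}(x,\zeta) := \frac12 \zeta \cdot a(x) \zeta$, the equation reads $\mathcal{H}(x,\nabla q) = q$, and differentiation yields
\begin{align}\label{first-derivative}
\nabla_x \mathcal{H}(x,\nabla q) + D^2 q \, a \nabla q = \nabla q.
\end{align}
It follows that $x(\tau) := \varphi_{\log \tau}(x)$ and $\zeta(\tau) := \nabla q(x(\tau))/\tau$ solve Hamilton's equations for $\mathcal{H}$. Thus $\varphi_{\theta}(x) = \Psi(e^{\theta},x)$, where $\Psi(\tau,x)$ is the position at time $\tau$ of the Hamiltonian trajectory passing through $(x,\nabla q(x))$ at time one. Since $\mathcal{H}$ is conserved, $\Psi$ is defined and smooth on $\R \times \R^n$, and
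\begin{align}\label{speed}
|\partial_{\tau} \Psi(\tau,x)| \leq C \sqrt{q(x)}.
\end{align}
All derivatives of the Hamiltonian vector field are bounded on sets where $\zeta$ is bounded. By Gronwall's inequality, the same holds for the derivatives of positive order of its flow at bounded times. Hence each derivative of $\Psi$ is bounded by $Ce^{C|x|}$ when $\tau$ and $q(x)$ are bounded. Together with (\ref{speed}), this proves (1).

(2) Fix $x$ and put $R := 1 + \sqrt{q(x)}$. Differentiating (\ref{first-derivative}), we find that $P(\theta) := D^2 q(\varphi_{\theta}(x))$ satisfies
\begin{align*}
P' = -PaP + B_1 P + P B_1^{\top} + B_0, \quad \text{where $|B_1| \leq CR$ and $|B_0| \leq CR^2$ for $|\theta| \leq 1$.}
\end{align*}
Let $\lambda(\theta)$ be the smallest or the largest eigenvalue of $P(\theta)$. It is locally Lipschitz, and almost everywhere $\lambda' = e \cdot P'e$ with a unit eigenvector $e$. Hence
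\begin{align*}
\lambda' \leq -\epsilon\lambda^2 + CR|\lambda| + CR^2.
\end{align*}
So there is $C_1 > 2/\epsilon$, independent of $x$, such that $\lambda' \leq -\epsilon\lambda^2/2$ whenever $|\lambda| \geq C_1 R$. If $\lambda(0) < -C_1 R$, then $\lambda$ explodes in $(0,1)$, and if $\lambda(0) > C_1 R$, it explodes in $(-1,0)$. Neither is possible. Therefore $|D^2 q| \leq C(1+\sqrt{q})$, which implies (2).

(3) At a zero of $q$ we have $\nabla q = 0$, and the derivative of (\ref{first-derivative}) becomes $D^2 q \, a \, D^2 q = D^2 q$. There $a D^2 q$ is a projection, so that $2Lq$ is a nonnegative integer. Since $q(\Psi(\tau,x)) = \tau^2 q(x)$ for $\tau \geq 0$, the continuous function $x \mapsto Lq(\Psi(0,x))$ is a constant $\kappa \geq 0$. We have
\begin{align*}
I_{\theta}(x) = \int_{e^{\theta}}^1 \big( \kappa - Lq(\Psi(\tau,x)) \big) \frac{d\tau}{\tau}.
\end{align*}
Write $Lq - \kappa = b \cdot \nabla q + f$, where $f := \frac12 \tr(aD^2 q) - \kappa \in \cale$ vanishes at $\Psi(0,x)$. For $\tau \in [0,1]$ we have $|\Psi(\tau,x)| \leq C(1+|x|)$ by (\ref{speed}). The bound on $D^2 q$ and the mean value theorem give
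\begin{align*}
|(b \cdot \nabla q)(\Psi(\tau,x))| &\leq C \tau (1+|x|) \sqrt{q(x)},
\\ |f(\Psi(\tau,x))| &\leq C \big( 1 + \sqrt{q(x)} \big) \min \{ 1, \tau e^{C|x|} \}.
\end{align*}
Integration against $d\tau/\tau$ yields the bound on $I_{\theta}$ and the convergence. Integrating by parts, we get
\begin{align*}
I(x) = \int_0^1 \partial_{\tau} \big[ Lq(\Psi(\tau,x)) \big] \log \tau \, d\tau,
\end{align*}
so that $I \in \cale^q$. As $I$ grows at most linearly on each set $\{ q \leq R \}$, also $w \in \cale^q$. Finally, differentiating $I \circ \varphi_{\theta} = \int_{-\infty}^{\theta} (\kappa - Lq) \circ \varphi_s \, ds$ at $\theta = 0$ gives $\Gamma(q,I) = \kappa - Lq$.
\end{proof}

\section{A lemma on quartic forms}\label{app-quartic}

The following is a version of the Hessian matrix non-decomposition theorem of Yau, Wu and Wong \cite{YWW}. We give a direct proof.

\begin{lemma}\label{lemma-quartic}
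Let $\Omega(x)$ be a real skew-symmetric $n \times n$ matrix depending linearly on $x \in \R^n$. If $\Omega^{\top}\Omega$ is the Hessian of a quartic form, then $\Omega = 0$.
\end{lemma}

\begin{proof}
Put $B(x,v) := \Omega(x)v$. By assumption, $|B(x,v)|^2 = S(x,x,v,v)$ for a symmetric four-linear form $S$. In particular, $|B(x,v)| = |B(v,x)|$. Polarization gives
\begin{align*}
2|B(x,v)|^2 = 2S(x,v,x,v) = B(x,x) \cdot B(v,v) + B(x,v) \cdot B(v,x),
\end{align*}
and hence
\begin{align}\label{quartic}
B(x,x) \cdot B(v,v) \geq |B(x,v)|^2, \quad x,v \in \R^n.
\end{align}
Fix $v$ and set $z := B(v,v)$. The quadratic form $x \mapsto B(x,x) \cdot z$ is nonnegative by (\ref{quartic}), and it vanishes at $x = z$ by skew-symmetry. Thus its derivative at $z$ vanishes, that is,
\begin{align*}
0 = \big( B(x,z) + B(z,x) \big) \cdot z = -B(z,z) \cdot x, \quad x \in \R^n.
\end{align*}
So $B(z,z) = 0$, and (\ref{quartic}) gives $B(v,z) = 0$. Consequently, $|z|^2 = B(v,v) \cdot z = -v \cdot B(v,z) = 0$. We have shown that $B(v,v) = 0$ for every $v$, and (\ref{quartic}) yields $B = 0$.
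\end{proof}

\end{document}
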